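\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}

\title{On the growth and oscillation of the sampling entropy of permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(\mu)$ be the Shannon entropy of the pattern of $n$ independent points drawn from a permuton $\mu$. For every $\mu$ and $n$, we determine $H_n(\mu)/n$ up to an additive error of $1+\log 2$. In particular, the coefficient of $n\log n$ is the entropy dimension minus one.

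We show that the lower limit of $H_n(\mu)/n$ is at least the mean entropy of the fibers of $\mu$, and we characterize the permutons for which $H_n(\mu)/n$ tends to this bound. This gives the exact range of validity of Maga's formula $H_n(\mu_f)/n\to\int\log|f'|$, which includes all measure-preserving maps of bounded variation. For an arbitrary measure-preserving $f$, the lower limit is at least the Kolmogorov--Sinai entropy.

Maga conjectured that $H_n(\mu)/n$ oscillates for the permuton of a nondegenerate random automorphism of the $d$-ary tree. We prove this for a nonempty open set of label distributions for every $d\ge2$, and for the uniform distribution when $d$ is large. Fixed non-arithmetic sidelengths, in contrast, always give convergence.

\medskip
\noindent\textbf{Keywords}: permutons, Shannon entropy, Kolmogorov--Sinai entropy, entropy dimension, log-periodicity
\end{abstract}

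\section{Introduction}

Permutons, the Borel probability measures on $[0,1]^2$ whose two marginals are Lebesgue measure $\lambda$, describe the limits of large permutations \cite{HKMRS}; see \cite{BFW} for a survey. The relative positions of $n$ independent points with law $\mu$ form a random pattern $\pi_n\in\Sym(n)$. Maga \cite{Mag} initiated the study of its entropy $H_n(\mu)$, the \emph{sampling entropy}.

He proved that $\liminf H_n(\mu)/(n\log n)$ is at least the mass of the absolutely continuous part of $\mu$. For the permuton $\mu_f$ carried by the graph of a measure-preserving map $f$ with finitely many $C^1$ pieces, he proved
\begin{equation}\label{eq:maga}
\lim_{n\to\infty}\frac{H_n(\mu_f)}{n}=\int_0^1\log|f'|,
\end{equation}
and identified this with the Kolmogorov--Sinai entropy $h_{KS}(f)$ when $f'$ is bounded. He asked how far these statements extend, and whether $H_n/n$ converges for certain random self-similar permutons \cite[Questions 1.7 and 1.8]{Mag}. More recently, Li and Maga \cite{LM} showed that $H_n(\mu)$ is nondecreasing, and that $\liminf H_n(\mu)/n>0$ unless $\mu$ is carried by the graph of a bijection.

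\subsection{The main results}

Throughout, $Z=(X,Y)$ has law $\mu$ and logarithms are natural. Let $\Q_{k,m}$ be the partition of the square given by $k$ equal columns and $m$ equal rows. Put $\Q_m=\Q_{m,m}$, and let $Q_m(z)$ be the cell of $\Q_m$ containing $z$. Define
$$\ell_m(z)=-\log\big(m\,\mu(Q_m(z))\big)\ge0,\qquad D_m(\mu)=\int\ell_m\,d\mu .$$
Thus $D_m(\mu)+\log m$ is the entropy of the partition $\Q_m$. Our first theorem shows that the single scale $1/n$ governs $H_n$.

\begin{theorem}\label{thm:grid}
For every permuton $\mu$ and every $n\ge1$,
$$\left|\frac{H_n(\mu)}{n}-D_n(\mu)\right|\le1+\log2 .$$
\end{theorem}

The error cannot be $o(1)$, since Lebesgue measure has $D_n=\log n$ and $H_n=\log n!$. Recall that the lower and upper entropy dimensions of $\mu$ are the lower and upper limits of $1+D_n(\mu)/\log n$.

\begin{corollary}\label{cor:dim}
The lower and upper limits of $H_n(\mu)/(n\log n)$ are the lower and upper entropy dimensions of $\mu$, minus one. Moreover, $H_n(\mu)=O(n)$ if and only if $D_n(\mu)$ is bounded.
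\end{corollary}

This contains \cite[Theorem 1.1]{Mag}. Indeed, $\ell_n/\log n\to1$ almost everywhere with respect to the absolutely continuous part of $\mu$, and Fatou's lemma applies.

We turn to the linear regime. The \emph{fiber entropy} $\varphi(\mu)=H(X\mid Y)\in[0,\infty]$ is the mean Shannon entropy of the conditional law of $X$ given $Y$. A law that is not purely atomic is assigned infinite entropy. One half of the comparison with Kolmogorov--Sinai entropy needs no regularity at all.

\begin{theorem}\label{thm:KS}
Every measure-preserving $f:[0,1]\to[0,1]$ satisfies
$$\varphi(\mu_f)\le h_{KS}(f)\le\liminf_{n\to\infty}\frac{H_n(\mu_f)}{n}.$$
\end{theorem}

The first inequality is classical; the second is the new one.

For a rectangle $R$ of positive mass, let $\mu_R$ be the normalized restriction of $\mu$ to $R$. Let $\beta(\nu)$ be the probability of the less likely of the patterns $12$ and $21$ for two independent points with law $\nu$. Then
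$$\beta_{k,m}=\sum_{R\in\Q_{k,m}}\mu(R)\,\beta(\mu_R)$$
measures how far $\mu$ is from being monotone in a typical rectangle of the grid. The next theorem is our central result.

\begin{theorem}\label{thm:char}
Every permuton satisfies $\liminf H_n(\mu)/n\ge\varphi(\mu)$. If $\varphi(\mu)<\infty$, then $H_n(\mu)/n\to\varphi(\mu)$ if and only if all of the following hold:
\begin{enumerate}
\item[(a)] $\lim_{m\to\infty}\beta_{m,1}=0$;
\item[(b)] $\lim_{k\to\infty}\limsup_{m\to\infty}\beta_{k,m}=0$;
\item[(c)] the functions $\ell_m$, $m\ge1$, are uniformly integrable with respect to $\mu$.
\end{enumerate}
\end{theorem}

Together with its mirror image in the diagonal, the lower bound is a sharp quantitative form of \cite[Theorem 1.3]{LM}. The case $\varphi=0$ characterizes the permutons with $H_n=o(n)$. When $f$ has a derivative almost everywhere, even only an approximate one, (a) and (b) are automatic and we obtain the exact scope of \eqref{eq:maga}.

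\begin{corollary}\label{cor:diff}
Let $f$ be measure-preserving and approximately differentiable almost everywhere. Then \eqref{eq:maga} holds if and only if $\int\log|f'|=\infty$ or $\mu_f$ satisfies (c). Whenever it holds, the limit equals $h_{KS}(f)$.

In particular, $H_n(\mu_f)/n\to\int\log|f'|=h_{KS}(f)$ for every measure-preserving $f$ for which $[0,1]$ splits into countably many measurable sets $A_j$, with $f|_{A_j}$ of finite variation $V_j$ and
\begin{equation}\label{eq:pieces}
\sum_j\lambda(A_j)\log\frac{V_j+2}{\lambda(A_j)}<\infty .
\end{equation}
\end{corollary}

Condition \eqref{eq:pieces} covers all maps of bounded variation, including those of \cite[Theorem 1.2]{Mag}. It also covers all maps with countably many monotone pieces whose lengths have finite entropy.

Our last results concern the random permutons of \cite{Mag}. Fix $d\ge2$, a distribution $F$ on $\Sym(d)$, and positive weights $w=(w_1,\dots,w_d)$ with sum $1$. Replace the unit square by $d$ squares whose sidelengths are $w_1,\dots,w_d$ from left to right, and whose vertical order is an $F$-random permutation. Repeat this independently inside each new square, forever. Call the limiting permuton $\mu_{F,w}$, and write $\mu_F$ when all $w_i=1/d$.

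By \cite[Theorem 1.5]{Mag}, $H_n(\mu_F)/n$ almost surely approaches a deterministic periodic function of $\log_dn$. Maga conjectured that this function is nonconstant unless $F$ is the point mass at a monotone permutation. To our knowledge, no case of the conjecture was known. Recall that a permutation is \emph{simple} if no set of consecutive positions, other than a singleton or the whole set, is mapped onto consecutive values.

\begin{theorem}\label{thm:osc}
The sequence $H_n(\mu_F)/n$ almost surely fails to converge in each of the following cases.
\begin{enumerate}
\item[(i)] $F=(1-\eps)\delta_{\id}+\eps G$ with $0<\eps<\eps_0(G)$, where $G$ is a distribution on $\Sym(d)\setminus\{\id\}$, and either $d=2$ or the mean number of inversions under $G$ differs from $d/2$.
\item[(ii)] $d\ge5$, and every permutation in the support of $F$ is simple and remains simple after deleting any one entry.
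\item[(iii)] $F$ is uniform and $d$ is large enough. In this case the upper and lower limits differ by at least $\frac12\log d-O(1)$.
\end{enumerate}
For every $d\ge2$, the set of $F$ for which convergence almost surely fails is nonempty and open.
\end{theorem}

For example, (ii) applies to the deterministic permuton generated by $369258147$. Maga also asked for a fixed choice of sidelengths that gives convergence.

\begin{theorem}\label{thm:nonlattice}
If $\log w_i/\log w_j$ is irrational for some $i,j$, then for every $F$ the sequence $H_n(\mu_{F,w})/n$ converges almost surely to a finite deterministic constant.
\end{theorem}

\subsection{Insights and further questions}

A pattern forgets the coordinates of the sample. However, it recovers all cell counts in a grid once the row and column counts are supplied, and these are cheap to describe. This observation drives the proofs of Theorems \ref{thm:grid}--\ref{thm:char}. The lower bound in Theorem \ref{thm:char} also conditions on one coordinate of each point, as Li and Maga do.

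Theorem \ref{thm:KS} and Corollary \ref{cor:diff} have counterparts for the permutation entropy of orbits. Keller and Sinn \cite{KS} bound that entropy below by $h_{KS}$. Gutjahr and Keller \cite{GK} prove equality for countably many monotone pieces whose lengths have finite entropy. We do not use these results.

The Fourier coefficients of the periodic function in \cite{Mag} involve a sequence that is not known explicitly, and we never evaluate them for a fixed $F$. In case (ii), convergence would force an entire function of exponential type to decay too quickly. In case (i) we expand in $\eps$; for $d=2$ the oscillation is found in the second term. Theorem \ref{thm:nonlattice} follows the renewal approach that is standard for tries \cite{Jan}.

We do not prove the oscillation conjecture in full. The most natural remaining case is the following.

\begin{quest}
Does $H_n(\mu_F)/n$ oscillate when $F$ is uniform on $\Sym(2)$?
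\end{quest}

\subsection{The organization of the paper}

Section \ref{sec:prelim} collects elementary tools. Theorems \ref{thm:grid} and \ref{thm:KS} are proved in Section \ref{sec:general}, and Theorem \ref{thm:char} and Corollary \ref{cor:diff} in Section \ref{sec:char}. Section \ref{sec:tree} contains the proofs of Theorem \ref{thm:nonlattice} and of most of Theorem \ref{thm:osc}. Case (i) of the latter occupies Section \ref{sec:sparse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic entropy estimates}

Let $[x]_k$ be the index of the interval containing $x$ in the partition of $[0,1]$ into $k$ equal parts. The Lebesgue differentiation theorem and Fatou's lemma, respectively, give
\begin{equation}\label{eq:fiber}
\lim_{m\to\infty}H([X]_k\mid[Y]_m)=H([X]_k\mid Y)\le\varphi(\mu),\qquad\lim_{k\to\infty}H([X]_k\mid Y)=\varphi(\mu).
\end{equation}
The binary entropy function $h$ satisfies $h(\delta)\le2\sqrt\delta$, and $h(\delta)\ge\delta$ for $\delta\le1/2$.

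Let $p(a)$ be the entropy of a Poisson variable $N$ of mean $a$, so that $p(a)=a-a\log a+\EE\log N!$. Geometric laws maximize entropy for a given mean, hence
\begin{equation}\label{eq:p}
a\log(1/a)\le p(a)\le\log(1+a)+a\log(1+1/a).
\end{equation}
We also use two standard facts: $p(a)=\frac12\log(2\pi ea)+O(1/a)$ for $a\ge1$, and an integer-valued variable of variance $s^2$ has entropy at most $\frac12\log(2\pi e(s^2+\frac1{12}))$.

\subsection{Poisson samples}

Let $\Pi=\Pi_t$ be the pattern of a Poisson process of intensity $t\mu$, let $N$ be its length, and put
$$\HH(t)=H(\Pi_t)=p(t)+\EE H_N(\mu).$$
Given the two ranks of the last sample point, $\pi_n$ and $\pi_{n+1}$ determine each other. So $|H_{n+1}-H_n|\le2\log(n+1)$, and uniformly in $\mu$,
\begin{equation}\label{eq:depois}
\HH(t)=H_n(\mu)+O(\sqrt n\log n)\qquad\text{for }t=n+O(1).
\end{equation}

\begin{lemma}\label{lem:mono}
Let $R$ be a rectangle with $t\mu(R)\le L$. Given the number of Poisson points in $R$, their pattern has conditional entropy at most $2(L+2)^2\,t\mu(R)\sqrt{\beta(\mu_R)}$.
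\end{lemma}

\begin{proof}
Write $\beta=\beta(\mu_R)$. With $j$ points, the pattern is one fixed monotone permutation except with probability $\delta\le\min(1,j^2\beta)$. Its entropy is therefore at most $h(\delta)+\delta\log j!\le2j^3\sqrt\beta$. The third moment of a Poisson variable of mean $a\le L$ is at most $a(L+2)^2$.
\end{proof}

\section{Arbitrary permutons and maps}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Let $Z_1,\dots,Z_n$ be the sample, and let $O$ be the pair of linear orders on $\{1,\dots,n\}$ induced by the two coordinates. By exchangeability, the horizontal order is uniform and independent of $\pi_n$. Thus $H(O)=H_n+\log n!$. The sequence $C=(Q_n(Z_i))_{i\le n}$ has entropy $nD_n+n\log n$.

Let $a=(a_j)$ and $b=(b_j)$ count the points in the columns and in the rows of $\Q_n$. Put
$$e_n=n\log n-\log n!\le n,\qquad s_n=\EE\sum_j\log a_j!.$$
Both count vectors are uniform multinomial, so $H(a)=H(b)=e_n+s_n$. Since $r!\le2^{\binom r2}$, we have $2s_n\le(n-1)\log2$.

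Given $C$, there are at most $\prod_ja_j!\,b_j!$ possibilities for $O$, whence $H(O)\le H(C)+2s_n$. Conversely, $(O,a,b)$ determines $C$, whence $H(C)\le H(O)+2e_n+2s_n$. Together these give $|H_n-nD_n|\le e_n+2s_n\le n(1+\log2)$.
\end{proof}

Corollary \ref{cor:dim} is immediate.

\begin{proof}[Proof of Theorem \ref{thm:KS}]
Let $P_k$ be the partition of $[0,1]$ into $k$ equal intervals, and let $X$ be uniform. We have
$$h_{KS}(f)\ge h(f,P_k)=H\Big(P_k\,\Big|\bigvee_{s\ge1}f^{-s}P_k\Big)\ge H([X]_k\mid f(X)),$$
so the first inequality follows from \eqref{eq:fiber}.

For the second, take independent uniform points $X_1,\dots,X_n$. Let $O_s$ be the order of $f^s(X_1),\dots,f^s(X_n)$, and let $a_s$ count these points in the intervals of $P_k$. The pattern of the points $(f^s(X_i),f^{s+1}(X_i))$ has entropy $H_n(\mu_f)$, and together with $O_s$ it determines $O_{s+1}$. Moreover, $(O_s,a_s)$ determines $[f^s(X_i)]_k$ for every $i$. The $n$ itineraries are independent, so
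$$nH\Big(\bigvee_{s<T}f^{-s}P_k\Big)\le\log n!+TH_n(\mu_f)+Tk\log(n+1).$$
Divide by $nT$ and let $T\to\infty$, then $n\to\infty$. This gives $h(f,P_k)\le\liminf H_n(\mu_f)/n$. Finally, $h(f,P_k)\to h_{KS}(f)$ along the powers of $2$.
\end{proof}

\section{Permutons attaining the fiber entropy}\label{sec:char}

In this section $\varphi=\varphi(\mu)$ and the sample is Poisson. Let $W$ be the word obtained by listing the column indices $[x]_k$ of the points from bottom to top. The part of $W$ coming from one row of $\Q_{k,m}$ is the \emph{word of that row}. Let $C$ be the matrix of counts in the cells of $\Q_m$.

\subsection{The lower bound}

The pattern and the $k$ column counts determine $W$. Given the heights of the points, the letters of $W$ are independent. Therefore
\begin{equation}\label{eq:W}
H(\Pi,W)\le\HH(t)+kp(t/k),\qquad H(W)\ge tH([X]_k\mid Y).
\end{equation}
By \eqref{eq:fiber}, \eqref{eq:p} and \eqref{eq:depois}, this proves $\liminf H_n/n\ge\varphi$. It also shows that if $H_n/n\to\varphi<\infty$, then
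\begin{equation}\label{eq:delta}
\delta_k:=\limsup_{t\to\infty}\frac{H(\Pi\mid W)}t\le\varphi-H([X]_k\mid Y)\longrightarrow0\qquad(k\to\infty).
\end{equation}

\subsection{Sufficiency of the conditions}

Assume (a)--(c). Fix integers $k,L\ge1$ and take $t=Lm$.

The matrix $C$, the patterns in the $m$ columns, and the patterns in the $m$ rows determine $\Pi$. To see this, name each point by its cell and its horizontal rank within that cell. The column patterns and $C$ then give the horizontal rank of each named point in the whole sample. The row patterns and $C$ give its vertical rank.

The pattern of a row is in turn determined by its word and by the patterns in its $k$ rectangles from $\Q_{k,m}$. Given the row counts, the row words have total entropy at most $tH([X]_k\mid[Y]_m)$. This follows by bounding the entropy of each word by the sum over its letters and using concavity.

Apply Lemma \ref{lem:mono} to the columns and to the rectangles of $\Q_{k,m}$. With Jensen's inequality, we get
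$$\frac{\HH(t)}t\le\frac{H(C)}t+H([X]_k\mid[Y]_m)+2(L+2)^2\left(\sqrt{\beta_{m,1}}+\sqrt{\beta_{k,m}}\right).$$
The entries of $C$ are independent, so
$$\frac{H(C)}t=\int\frac{p(Le^{-\ell_m})}{Le^{-\ell_m}}\,d\mu .$$
By \eqref{eq:p}, the integrand is always at most $2+\ell_m$. On the set $\{\ell_m\le\frac12\log L\}$ it tends to zero uniformly as $L\to\infty$. Hence (c) implies $\sup_mH(C)/t\to0$ as $L\to\infty$.

Let $m\to\infty$, then $k\to\infty$, and then $L\to\infty$. By (a), (b), \eqref{eq:fiber} and \eqref{eq:depois}, we obtain $\limsup H_n/n\le\varphi$.

\subsection{Necessity of the conditions}

Assume $H_n/n\to\varphi<\infty$. By Theorem \ref{thm:grid}, $B=\sup_mD_m$ is finite. Markov's inequality gives
\begin{equation}\label{eq:tight}
\mu(\ell_m>T)\le B/T .
\end{equation}

\begin{proof}[Proof of (b)]
Take $t=m$. Given the row words, the row patterns are independent functions of $\Pi$. For $R\in\Q_{k,m}$, the row of $R$ contains exactly two points, both in $R$, with probability $(m\mu(R))^2/(2e)$. This event is determined by the word of the row. On it, the pattern of the row has entropy $h(\beta(\mu_R))\ge\beta(\mu_R)$. Consequently,
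$$H(\Pi\mid W)\ge\frac1{2e}\sum_{R\in\Q_{k,m}}(m\mu(R))^2\beta(\mu_R).$$
By Markov's inequality, the rectangles with $m\mu(R)<e^{-T}$ have total mass at most $H([X]_k\mid[Y]_m)/T$. Therefore
$$\limsup_m\beta_{k,m}\le2e^{T+1}\delta_k+\varphi/T.$$
Let $k\to\infty$, using \eqref{eq:delta}, and then let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $t=Lm$ with $L$ large. Let $A=\{\ell_m>\log L\}$, which is a union of cells, and let $C'$ be the restriction of $C$ to these cells. By \eqref{eq:tight}, $\mu(A)\le\epsilon:=B/\log L\le1/2$.

The pattern and the row and column counts of $\Q_m$ determine $C'$. Hence
$$H(C')+H(W\mid C')\le\HH(t)+kp(t/k)+2mp(L).$$
By \eqref{eq:p}, $H(C')\ge t\int(\ell_m-\log L)^+d\mu$. Conditioning further on the points in $A$ and on the heights of all other points gives
$$H(W\mid C')\ge t\mu(A^c)H([X]_k\mid Y,\ Z\notin A)\ge t\big(H([X]_k\mid Y)-h(\epsilon)-\epsilon\log k\big).$$
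It follows that
$$\limsup_m\int(\ell_m-\log L)^+d\mu\le\varphi-H([X]_k\mid Y)+\frac{2p(L)}L+h(\epsilon)+\epsilon\log k .$$
The right side tends to zero if we let $L\to\infty$ and then $k\to\infty$. Each individual $\ell_m$ is essentially bounded, so (c) follows.
\end{proof}

We prove (a) in two steps. Write $u_Q=m\mu(Q)$ for $Q\in\Q_m$. For two cells $Q,Q'$ in the same column, possibly equal, take independent points with laws $\mu_Q$ and $\mu_{Q'}$. Let $r(Q,Q')$ be the probability of the less likely pattern of these points. Summing over ordered pairs of cells in a common column, put
$$\chi_m=\frac1m\sum_{Q,Q'}u_Qu_{Q'}\,r(Q,Q').$$
The weights $u_Qu_{Q'}/m$ add up to $1$.

\begin{claim}\label{claim:chi}
$\chi_m\to0$.
\end{claim}

\begin{proof}
Take $t=m$. Call a column of $\Q_m$ \emph{isolated} if:
\begin{itemize}
\item it lies within one column of $\Q_{k,1}$;
\item it contains exactly two points;
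\item the rows of these two points contain no point from another column.
\end{itemize}
The matrix $C$ determines which columns are isolated. Condition on $C$ and on all points outside isolated columns. This determines $W$, because in a row meeting an isolated column all letters are equal and known.

The remaining points are conditionally independent, and each has law $\mu_Q$ for its cell $Q$. The patterns of the isolated columns are functions of $\Pi$ and $C$. A column and two rows have total intensity at most $3$, and at most $k$ columns violate the first requirement. Hence
$$H(\Pi\mid W)\ge\frac{m\chi_m-k}{2e^3}.$$
So $\limsup\chi_m\le2e^3\delta_k$ for every $k$, and \eqref{eq:delta} finishes the proof.
\end{proof}

\begin{proof}[Proof of (a)]
Fix $K$ and $T$. For large $M$, put $m=\lfloor M/K\rfloor$. Choose a uniformly random column $J$ of $\Q_{M,1}$, and then independent points $Z,Z'$ with law $\mu_J$. The event $\mathcal E$ that $J$ lies within a column of $\Q_m$ has probability at least $1-1/K$.

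On $\mathcal E$, the law of $(Z,Z')$ is at most $M\sum_I\mu|_I\otimes\mu|_I$, where $I$ runs over the columns of $\Q_m$. Let $\mathcal A$ be the event that the two points form the pattern that is less likely for their pair of cells in $\Q_m$, with ties broken in a fixed way. Then
$$\PP(\mathcal E\cap\mathcal A)\le(M/m)\chi_m\le2K\chi_m.$$

Next we bound the probability of the event $\mathcal B$ that the two cells differ. Let $Q\ne Q'$ lie in one column. Their pattern is decided by the horizontal order; say the point from $Q$ is more likely to be on the left. By continuity, there is $x_0$ with
$$\mu_Q(x>x_0)=\mu_{Q'}(x<x_0)=:\theta,$$
and then $\theta^2\le r(Q,Q')$. If $Z\in Q$ and $Z'\in Q'$, then $J$ contains $x_0$, or $Z$ is to the right of $x_0$, or $Z'$ is to the left of $x_0$. Hence
$$\PP(Z\in Q,\ Z'\in Q')\le\frac1M+\frac2m\sqrt{r(Q,Q')}.$$
Each column has at most $e^T$ cells with $u_Q\ge e^{-T}$. Sum the last bound over pairs of such cells, use Jensen's inequality, and apply \eqref{eq:tight} to the other cells. This yields
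$$\PP(\mathcal E\cap\mathcal B)\le\frac{2B}T+e^{2T}\Big(\frac1K+2\sqrt{\chi_m}\Big).$$

Finally, fix $J$ within a column of $\Q_m$, and let $Q$ be a cell of maximal $\mu_J$-mass. Then $1-\mu_J(Q)\le\PP(\mathcal B\mid J)$. If both points lie in $Q$ and $\mathcal A$ fails, their pattern is a fixed one. So $\beta(\mu_J)\le\PP(\mathcal A\mid J)+2\PP(\mathcal B\mid J)$. Averaging over $J$ and using Claim \ref{claim:chi},
$$\limsup_M\beta_{M,1}\le\frac{1+2e^{2T}}K+\frac{4B}T .$$
Let $K\to\infty$ and then $T\to\infty$. This completes the proof of Theorem \ref{thm:char}.
\end{proof}

\subsection{Maps with a derivative}

\begin{proof}[Proof of Corollary \ref{cor:diff}]
By Whitney's theorem \cite[Theorem 3.1.16]{Fed}, $f$ agrees with a $C^1$ function $g$ outside a set of arbitrarily small measure. Also $f'=g'$ almost everywhere on $\{f=g\}$. The set $\{f=g,\ g'=0\}$ has a null image by Sard's theorem, so it is null because $f$ preserves measure.

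Thus almost all of $[0,1]$ is a union of disjoint compact sets $K_1,K_2,\dots$ with the following property. On $K_i$, the map $f$ agrees with a $C^1$ function whose derivative does not vanish on an interval containing $K_i$. By change of variables, the conditional law of $X$ given $f(X)=y$ has an atom of mass $1/|f'(x)|$ at each preimage $x\in\bigcup K_i$, and no other mass. Therefore $\varphi(\mu_f)=\int\log|f'|$.

Given $\eps>0$, choose $N$ so that $K_1,\dots,K_N$ have total measure at least $1-\eps$. For large $k$, each interval of length $1/k$ meets at most one of these sets, and $f$ is monotone on each of them. Hence $\beta_{k,m}\le2\eps$ for all $m\ge1$, which gives both (a) and (b). The first two assertions now follow from Theorems \ref{thm:char} and \ref{thm:KS}.

Assume \eqref{eq:pieces}. Each $f|_{A_j}$ extends to a function of bounded variation, so $f$ is approximately differentiable almost everywhere. The graph of $f|_{A_j}$ meets at most $(V_j+2)m$ cells of $\Q_m$. Thus, for every $m$,
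$$\mu_f(\ell_m>T)\le\sum_j\min\big\{\lambda(A_j),\,(V_j+2)e^{-T}\big\}.$$
By \eqref{eq:pieces}, the right side is integrable over $T>0$. This proves (c).
\end{proof}

\section{Permutons from random labellings of the $d$-ary tree}\label{sec:tree}

Identify the squares in the construction of $\mu_{F,w}$ with their horizontal projections, which we call \emph{nodes}. Let $S$ be the collection of their permutation labels. The vertical order of two points is decided by the label of the smallest node containing both. Put
$$\HH_F(t)=H(\Pi_t\mid S),$$
suppressing $w$ from the notation. Constants may depend on $d$ and $w$.

\subsection{Concentration and the recurrence}

The following concentration argument is that of \cite[Section 6]{Mag}, adapted to general weights.

\begin{lemma}\label{lem:conc}
Almost surely, $H_n(\mu_{F,w})=\HH_F(n)+o(n)$.
\end{lemma}

\begin{proof}
Consider the maximal nodes of length at most $n^{-1/2}$. There are $O(\sqrt n)$ of them. For fixed $S$, the patterns in these nodes are independent and determine $\Pi_n$. Conversely, they are determined by $\Pi_n$ and the counts in the nodes.

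So, up to $O(\sqrt n\log n)$, the entropy $\HH(n)$ of $\mu_{F,w}$ is the sum of the entropies of these patterns. As functions of $S$, the summands are independent and of size $O(\sqrt n\log n)$. By Hoeffding's inequality, a deviation of $\eps n$ from the mean has probability at most $2\exp(-c\eps^2\sqrt n/\log^2n)$ for large $n$. Apply the Borel--Cantelli lemma and \eqref{eq:depois}.
\end{proof}

Let $K=(K_1,\dots,K_d)$ count the points in the children of the root. Given $S$, the pair $(\Pi_t,K)$ carries the same information as the $d$ independent patterns in the children. Hence
\begin{equation}\label{eq:rec}
\HH_F(t)=\sum_{i=1}^d\HH_F(w_it)-\tau(t),\qquad0\le\tau(t):=H(K\mid\Pi_t,S)\le\sum_{i=1}^dp(w_it).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nonlattice}]
The function $y(t)=\HH_F(t)-p(t)$ is continuous, and it is $O(t^2)$ at zero. The same holds for $r(t)=y(t)-\sum_iy(w_it)$, which is $O(\log t)$ at infinity by \eqref{eq:rec}. Thus $z(s)=e^{-s}y(e^s)$ vanishes at $-\infty$ and solves the renewal equation
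$$z(s)=\sum_iw_i\,z(s+\log w_i)+e^{-s}r(e^s).$$
The last term is continuous and decays exponentially in both directions, so it is directly Riemann integrable. The step distribution $\sum_iw_i\delta_{-\log w_i}$ is non-arithmetic. By the key renewal theorem \cite[Chapter XI]{Fel}, $z(s)$ has a finite limit as $s\to\infty$. Lemma \ref{lem:conc} finishes the proof.
\end{proof}

From now on, all $w_i=1/d$. By \eqref{eq:rec}, the limit
$$a_F(t)=\lim_{j\to\infty}\frac{\HH_F(td^j)}{td^j}$$
exists, is continuous in $t$, and satisfies $a_F(dt)=a_F(t)$. Moreover,
\begin{equation}\label{eq:g}
g(t):=\HH_F(t)-ta_F(t)=\sum_{j\ge1}d^{-j}\tau(td^j)=O(\log(2+t)),
\end{equation}
uniformly in $F$. By Lemma \ref{lem:conc}, $H_n(\mu_F)/n=a_F(n)+o(1)$ almost surely. So convergence almost surely fails if and only if $a_F$ is nonconstant.

For fixed $t$, the quantity $\HH_F(t)$ is continuous in $F$. Indeed, for nearby distributions the labels can be coupled to agree on many levels with high probability, and each $H_n$ is uniformly continuous on the compact space of permutons. By \eqref{eq:g}, $a_F(t)$ is also continuous in $F$. This proves the openness in Theorem \ref{thm:osc}. Nonemptiness will follow from (i) with $G$ concentrated on an adjacent transposition.

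\subsection{Simple labels}

\begin{proof}[Proof of Theorem \ref{thm:osc}(ii)]
Let $\sigma$ be the label of the root. If at most one $K_i$ vanishes, then the pattern is obtained by substituting nonempty blocks into $\sigma$, or into one of its one-entry deletions. These permutations are simple and have length at least $4$. They are also distinct, since two equal deletions force two neighbouring entries of $\sigma$ to have consecutive values \cite[Lemma 2.1]{LM}.

By \cite[Proposition 2]{AA}, a permutation obtained by substitution into a simple permutation of length at least $4$ determines both that simple permutation and the blocks. So the pattern and $S$ determine $K$, unless at least two $K_i$ vanish. With $n$ points, this exception has probability at most $\binom d2(1-2/d)^n$. By Fano's inequality,
$$\tau_n:=H(K\mid\pi_n,S)=O(\rho^n),\qquad\text{where }\rho=1-\frac2d+\frac1{2d^2}.$$

The function $\tau(t)=e^{-t}\sum_n\tau_nt^n/n!$ is entire. For $t\ge1$, both $\tau(t)$ and $\tau'(t)$ are $O(e^{-(1-\rho)t})$. So \eqref{eq:g} gives
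\begin{equation}\label{eq:right}
|g(t)|+|g'(t)|=O\big(e^{-(2-\frac1{2d})t}\big)\qquad(t\ge1).
\end{equation}

Now consider
$$\Xi(t):=\HH_F(t)+t\log t-t=e^{-t}\sum_{n\ge2}\big(\EE H_n(\mu_F)+\log n!\big)\frac{t^n}{n!}.$$
The series defines an entire function of exponential type. By \eqref{eq:rec} and the identity theorem,
$$\Xi(t)=d\,\Xi(t/d)+t\log d-\tau(t)\qquad(t\in\mathbb C).$$
For $t\ge1$, the series bounds $\Xi(-t/d)$ and $\Xi'(-t/d)$ by a polynomial times $e^{2t/d}$. Also $\tau(-t)$ and $\tau'(-t)$ are $O(e^{(1+\rho)t})$, and $1+\rho\le2-1/d$. Hence
\begin{equation}\label{eq:left}
|\Xi(-t)|+|\Xi'(-t)|=O\big(e^{(2-\frac1d)t}\big)\qquad(t\ge1).
\end{equation}

Suppose that $a_F$ is a constant $c$. Then $\Xi(t)=t\log t+(c-1)t+g(t)$ for $t>0$. So the entire function
$$\Psi(t)=t\,\Xi'(t)-\Xi(t)-t$$
equals $tg'(t)-g(t)$ for $t>0$. By \eqref{eq:right} and \eqref{eq:left}, the product $\Psi(t)\Psi(-t)$ decays exponentially in both directions on the real line. It is also entire of exponential type. Its Fourier transform is therefore real analytic and, by the Paley--Wiener theorem, compactly supported. Thus $\Psi(t)\Psi(-t)\equiv0$. This contradicts $\Psi(t)=-t+O(t^2)$ at zero.
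\end{proof}

\subsection{Uniform labels}

\begin{proof}[Proof of Theorem \ref{thm:osc}(iii)]
Constants in this proof are absolute. The quantity $D_{md^j}(\mu_F)$ is the average of $D_m$ over the $d^j$ rescaled pieces on level $j$, each of which is distributed as $\mu_F$. Theorem \ref{thm:grid} therefore gives
$$|a_F(m)-\EE D_m(\mu_F)|\le1+\log2.$$
In particular, $a_F(1)\le1+\log2$.

Now take $m=\lfloor\sqrt d\rfloor$. If two independent sample points share a cell of $\Q_m$, then one of two things happens. Either they lie in the same first-level square, or they lie in distinct first-level squares whose horizontal indices and vertical indices both differ by at most $d/m+1$. For uniform $F$, each alternative has probability $O(1/d)$. By Jensen's inequality,
$$\EE D_m\ge-\log\Big(m\,\EE\sum_{Q\in\Q_m}\mu_F(Q)^2\Big)\ge\tfrac12\log d-O(1).\qedhere$$
\end{proof}

\section{Sparse perturbations of the identity}\label{sec:sparse}

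Let $F=F_\eps=(1-\eps)\delta_\id+\eps G$. We first expand $a_F$ in $\eps$, and then show that the expansion depends on $t$.

The \emph{core} of a permutation is the block running from its first to its last non-fixed point. The core of an identity permutation is empty. Take $\sigma\sim G$ and independent Poisson variables $K_1,\dots,K_d$ of mean $a$. Replace the $i$th entry of $\sigma$ by an increasing block of length $K_i$, and let $\xi$ be the core of the result. Put
$$q(a)=\PP(\xi\ne\emptyset),\qquad\eta(a)=H(\xi\mid\sigma).$$
A nonempty core needs at least two points. So $q(a)\le\min(1,(da)^2)$, and $\eta(a)=O(a^2\log(1/a))$ near zero. Also $\eta(a)\le dp(a)$. Hence the following series converge:
$$v(t)=\sum_{j\in\mathbb Z}\frac{q(td^j)}{td^{j+1}},\qquad b(t)=\sum_{j\in\mathbb Z}\frac{\eta(td^j)}{td^{j+1}}.$$

\subsection{The expansion}

\begin{prop}\label{prop:exp}
Let $\gamma$ be Euler's constant. For fixed $G$ and $t>0$, as $\eps\to0$,
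$$\frac{a_{F_\eps}(t)}\eps=\frac{v(t)}2\left(\log\frac{2\pi e}{\eps v(t)}-\gamma\right)+b(t)+o(1).$$
\end{prop}

The term $b$ is the entropy of the individual cores. The other term is the entropy of the numbers of points between consecutive cores.

\begin{proof}
Put $\Lambda=\log(1/\eps)$ and $\theta=\eps^{1/10}$. Choose $M\in td^{\mathbb Z}$ with $\Lambda^2\le\eps M<d\Lambda^2$. By \eqref{eq:g}, $\HH_F(M)=Ma_F(t)+O(\Lambda)$. So it suffices to compute $H(\Pi\mid S)$, for $\Pi=\Pi_M$, up to an error $o(\Lambda^2)$.

Stretch the horizontal axis to $[0,M]$. The horizontal coordinates of the $N$ sample points then form a Poisson process of rate $1$, independent of $S$. A \emph{defect} is a node whose label is not the identity. Its core is formed as above from its label and the counts in its children, and we identify the core with the corresponding consecutive sample points. A defect is \emph{visible} if its core is nonempty. A node is \emph{regular} if its length lies in $[\theta,1/\theta]$.

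\medskip\noindent\emph{Step 1: typical behaviour.} Call $S$ \emph{good} if:
\begin{itemize}
\item no defect is longer than $1/\theta$;
\item the regular defects are at distance at least $\theta^{-6}$ from each other and from $0$ and $M$;
\item the regular defects have total length at most $1/\theta$.
\end{itemize}
The first condition fails with probability $O(\eps M\theta)$. There are $O(M/\theta)$ regular nodes, and each is within distance $\theta^{-6}$ of $O(\theta^{-7})$ others. So the second fails with probability $O(\eps^2M\theta^{-8}+\eps\theta^{-7})$. The expected total length of the regular defects is $O(\eps M\Lambda)$, so the third fails with probability $O(\Lambda^3\theta)$. A good $S$ has at most $\theta^{-2}$ regular defects.

Let $\mathcal E$ be the event that $S$ is good, no defect shorter than $\theta$ is visible, and for every $x\le M$ the number of points in $[0,x]$ is within $\theta^{-6}/3$ of $x$. The second requirement fails with probability $O(\eps M\theta)$, because $q(a)=O(a^2)$. The third fails with probability at most $9M\theta^{12}$, by Kolmogorov's inequality. Altogether,
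$$\PP(\mathcal E^c)=O(\Lambda^3\theta).$$

\medskip\noindent\emph{Step 2: recoding the pattern.} For good $S$, let $\boldsymbol\xi$ list the cores of all regular defects, and let $r$ be the number of nonempty ones. Let $N_0,\dots,N_r$ count the points before, between and after the nonempty cores. Put $U=(\boldsymbol\xi,N_0,\dots,N_r)$. For other $S$, let $U$ be a constant.

On $\mathcal E$, the variables $U$ and $\Pi$ determine each other, given $S$. Indeed, $\Pi$ consists of the cores, separated by runs of $N_i$ fixed points. Conversely, the ranks of the points in a regular defect lie within $\theta^{-6}/3$ of that defect. These neighbourhoods are disjoint, so each core can be read off from $\Pi$.

To control $\mathcal E^c$, let $V$ be the number of all visible defects. At most $N$ nodes have two nonempty children, so given the points, $V$ is dominated by a binomial variable with parameters $N$ and $\eps$. We can describe $\Pi$ by giving $N$ and, for each visible defect, its label and the $d+1$ ranks delimiting its children. Given $S$, we can describe $U$ by giving the $N_i$ and, for each visible regular defect, its index and its child counts.

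Both descriptions can be made prefix-free, with length $O((1+V)(\Lambda+\log(N+2)))$. This length has $L^2$ norm $O(\Lambda^3)$. Entropy is at most expected description length, also conditionally on $\mathcal E^c$. So Cauchy--Schwarz bounds both $H(U\mid\Pi,S)$ and $H(\Pi\mid U,S)$ by $\log2+O(\Lambda^3\PP(\mathcal E^c)^{1/2})$. Hence
$$H(\Pi\mid S)=H(U\mid S)+O(1).$$

\medskip\noindent\emph{Step 3: the cores.} For good $S$, the regular defects are disjoint. Thus the entropy of $\boldsymbol\xi$ is the sum of the entropies of their individual cores.

Regard this sum as a function of an arbitrary $S$. There are $M/(da)$ nodes whose children have length $a$, so its mean is $\eps M(b(t)+o(1))$. It is a sum of independent nonnegative terms of size $O(\Lambda)$, so its $L^2$ norm is $O(\Lambda^2)$. The labellings that are not good therefore contribute $o(1)$. The contribution of $\boldsymbol\xi$ to $H(U\mid S)$ is thus $\eps M(b(t)+o(1))$.

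\medskip\noindent\emph{Step 4: the gaps.} Fix a good $S$ and condition on $\boldsymbol\xi$. The visible regular defects cut $[0,M]$ into $r+1$ gaps. Let $\lambda_i\ge\theta^{-6}$ be the length of the part of the $i$th gap that is not covered by regular defects.

Then $N_i=P_i+T_i$. Here the $P_i$ are independent Poisson variables with means $\lambda_i$, independent of the points inside regular defects. Each $T_i$ is a function of those points, and is at most their total number $T$. We have $\EE T^2=O(\theta^{-2})$.

Conditioning on the points in regular defects, and using the variance bound from Section \ref{sec:prelim} in the other direction, we see that the entropy of $(N_0,\dots,N_r)$ lies between
$$\sum_ip(\lambda_i)\qquad\text{and}\qquad\frac12\sum_i\log\Big(2\pi e\big(\lambda_i+\EE[T^2\mid\boldsymbol\xi]+\tfrac1{12}\big)\Big).$$
Since $r\le\theta^{-2}$, both bounds differ from $\frac12\sum_i\log(2\pi e\lambda_i)$ by $O(\theta^2)$ in expectation.

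It remains to average this last sum. For arbitrary $S$, mark each regular defect independently, with the probability that it is visible given its label. For good $S$, the marked defects have the same law as the visible regular ones. After averaging over $S$, regular nodes are marked independently, with probability $\eps q(a)$ for a node with children of length $a$.

Replace these Bernoulli marks by Poisson numbers of marks with the same means. The cost in total variation is at most $\sum(\eps q(a))^2=O(\eps\Lambda^2)$, where the sum is over regular nodes. Place each mark uniformly in its node. The nodes of each length tile $[0,M]$, so the marks now form a homogeneous Poisson process, of rate
$$\rho=\eps\,(v(t)+O(\theta)).$$

When $S$ is good and the coupling succeeds, the spacings $\Delta_i$ of this process satisfy $|\Delta_i-\lambda_i|\le1/\theta$. So $\sum_i|\log\Delta_i-\log\lambda_i|=O(\theta^3)$. Given that the process has $r$ points, each $\Delta_i/M$ is distributed as the minimum of $r$ uniform variables, interpreted as $1$ if $r=0$. It follows that $\sum_i\log(2\pi e\Delta_i)$ has $L^2$ norm $O(\Lambda^3)$. The same is true of the sum with the $\lambda_i$ on the event that $S$ is good. Hence the exceptional events contribute $o(1)$.

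Finally, $\EE[\log\Delta_i\mid r]=\log M-\sum_{j\le r}1/j$, and $r$ is Poisson with mean $\rho M$. Therefore
$$\frac12\,\EE\sum_{i=0}^r\log(2\pi e\Delta_i)=\frac{\rho M}2\Big(\log\frac{2\pi e}\rho-\gamma\Big)+O(\Lambda).$$
Add the contribution from Step 3 and divide by $\eps M\ge\Lambda^2$.
\end{proof}

\subsection{Nonconstancy of the coefficients}

\begin{lemma}\label{lem:laplace}
Suppose that $\psi(a)/a=\int e^{-au}\,\nu(du)$ for a finite signed measure $\nu$ on $(0,\infty)$, and that $\sum_{j\in\mathbb Z}\psi(td^j)/(td^j)$ converges to a value independent of $t$. Then $\int u^{-i\omega}\nu(du)=0$ for every nonzero $\omega\in\frac{2\pi}{\log d}\mathbb Z$.
\end{lemma}

\begin{proof}
The sum $\sum_jxd^je^{-xd^j}$ is bounded for $x>0$. So we may differentiate termwise in $t$, obtaining
$$\int\sum_jtd^ju\,e^{-td^ju}\,\nu(du)=0.$$
Multiply by $t^{i\omega-1}$ and integrate over $t\in[1,d]$. The result is $\Gamma(1+i\omega)\int u^{-i\omega}\nu(du)=0$, and $\Gamma$ has no zeros.
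\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}(i)]
By Proposition \ref{prop:exp}, it suffices to show that at least one of $v$ and $b$ is nonconstant. Indeed, if $v$ is nonconstant, then so is the term of order $\eps\log(1/\eps)$. If $v$ is constant and $b$ is not, then the term of order $\eps$ is nonconstant. Write $x=e^{-a}$.

\medskip\noindent\emph{The case $d\ge3$.} Visibility depends only on the label and on which children are nonempty. A defect with all children nonempty is visible. Hence
$$q(a)=1-\sum_{k=1}^dc_kx^k,\qquad\sum_kc_k=1.$$
So $q(a)/a$ is the Laplace transform of $\sum_kc_k\mathbf1_{[0,k]}$.

Suppose that $v$ is constant. Lemma \ref{lem:laplace} gives $\sum_kkc_k\,\zeta_k^{\,s}=0$ for all integers $s\ge1$, where $\zeta_k=k^{-2\pi i/\log d}$. The numbers $\zeta_1,\dots,\zeta_{d-1}$ are distinct, and $\zeta_d=\zeta_1$. By Vandermonde's determinant, $c_k=0$ for $1<k<d$, and $c_1+dc_d=0$. Thus
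$$q(a)=1-\frac{de^{-a}-e^{-da}}{d-1}=\frac d2a^2+O(a^3).$$
But the coefficient of $a^2$ in $q$ is the mean number of inversions under $G$. This contradicts the hypothesis.

\medskip\noindent\emph{The case $d=2$.} Here $G=\delta_{21}$. The core records $(K_1,K_2)$ if both are positive. Otherwise it is empty, which happens with probability $2x-x^2$. Hence
\begin{align}
\eta(a)&=2(1-x)\big(p(a)-ax\big)-(2x-x^2)\log(2x-x^2)\notag\\
&=ax^2+2(1-x)p(a)-(2x-x^2)\log(2-x).\label{eq:eta}
\end{align}
We claim that the last two terms of \eqref{eq:eta}, divided by $a$, are Laplace transforms of integrable functions.

The function $(2x-x^2)\log(2-x)$ is analytic for $|x|<2$ and vanishes at $x=1$. So it equals $(1-x)\sum_kc_k'x^k$ with $\sum_k|c'_k|<\infty$. Since $(1-x)x^k/a$ is the transform of $\mathbf1_{[k,k+1]}$, the claim holds for this term.

For the other term we use an integral representation of $p$, of a well-known type (cf.\ \cite{Kne}). For $K$ Poisson with mean $a$, we have $p'(a)=\EE\log((K+1)/a)$. Differentiating again and using Frullani's integral,
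$$p''(a)=-\frac1a+\EE\log\frac{K+2}{K+1}=-\int_0^\infty\vartheta(u)e^{-au}\,du,\qquad\vartheta(u)=1-\frac{u\,\mathbf1_{u<1}}{|\log(1-u)|}.$$
Here $0\le\vartheta(u)\le\min(u,1)$. As $p'(\infty)=0$ and $p(0)=0$, it follows that
$$p(a)=\int_0^\infty(1-e^{-au})\,\vartheta(u)\,u^{-2}\,du.$$
Now $(1-x)(1-e^{-au})/a$ is the transform of $\mathbf1_{[0,1]}-\mathbf1_{[u,u+1]}$, whose $L^1$ norm is $2\min(u,1)$. Since $\int_0^\infty\min(u,1)^2u^{-2}\,du<\infty$, the claim follows.

The first term of \eqref{eq:eta}, divided by $a$, is $e^{-2a}$. So $\eta(a)/a$ is the Laplace transform of a measure $\nu$ equal to $\delta_2$ plus an integrable function. By the Riemann--Lebesgue lemma, $\int u^{-i\omega}\nu(du)\to1$ as $\omega\to\infty$ in $\frac{2\pi}{\log2}\mathbb Z$. Lemma \ref{lem:laplace} shows that $b$ is nonconstant.
\end{proof}

\end{document}
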